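\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exotic tori with prescribed knot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kim and Ruberman that every finitely presented group with finite abelianization and a single normal generator is the knot group of a symplectic torus in a simply-connected $4$-manifold, and of infinitely many smoothly inequivalent tori s-cobordant to it. The symplectic torus is the core of a Luttinger surgery. The others differ from it only inside a $4$-ball, where the relevant fundamental group is $\Z$. As a result they are topologically isotopic whether or not the knot group is good. The same argument recovers the exotic tori with dihedral knot group in $S^2\times S^2$.
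\end{abstract}
\maketitle

\section{Introduction}
This paper is about exotic knotting of a surface $\Sigma\subset X$ whose knot group $\pi_1(X-\Sigma)$ is prescribed. Kim and Ruberman~\cite[Theorems 3.1 and 5.2]{KR} showed that any group $G$ meeting the evident necessary conditions is the knot group of a symplectic torus in a simply-connected symplectic $4$-manifold. They also found infinitely many smoothly inequivalent tori that are s-cobordant to it, and hence topologically equivalent to it if $G$ is good in the sense of Freedman. We give a simpler proof of this result (Theorem~\ref{main}), which yields topological isotopy for every $G$. The class of groups includes $\Z/2*\Z/3$, and a recent preprint~\cite{OAI} announces that no group containing a nonabelian free group is good. Our argument also gives the other family of examples in~\cite{KR}, with dihedral knot groups in $S^2\times S^2$ (Theorem~\ref{dihedral}).

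The proof in~\cite{KR} has three parts, and we shorten each. The torus there is a circle times a braid, whose monodromy is matched to a commutator identity in $G$ on a surface of suitably increased genus. Here it is the core of one Luttinger surgery, and no such identity is needed. The topological comparison there is a torsion calculation over $\Z[G]$. Here one embedded disc confines the problem to a submanifold with fundamental group $\Z$, so that $G$ never enters. Finally, the smooth comparison there uses relative Seiberg--Witten invariants and the gluing theory of monopole Floer homology. For tori, the knot surgery formula for closed manifolds is enough.

Several ingredients are borrowed. Killing loops by symplectic sum with $E(1)$ is Gompf's method~\cite{Gompf}, and Baldridge and Kirk~\cite{BK} streamlined it by working in a circle times a fibered $3$-manifold. Benyahia~\cite{Ben} obtained exotic $2$-spheres with prescribed group, in non-symplectic manifolds, by surgery on a normal generator in Gompf's manifold; the dual torus argument of Section~\ref{sympsec} appears in his work. The use of a knot concordance to compare rim surgeries comes from Kim~\cite{Kim}. The closest precedents for Section~\ref{topsec} are the theorems of Juh\'asz, Miller and Zemke~\cite{JMZ} and of Conway and Powell~\cite{CP}, discussed there, and Hayden's use of knotting localized in a ball~\cite{Hayden}. No result of these last six papers, or of~\cite{KR}, is assumed. The outside theorems that we need are stated where they are used.

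\section{Rim surgery and compressing discs}\label{rimsec}
Let $\Sigma$ be a closed, connected, oriented surface in a closed, oriented $4$-manifold $X$. Everything is smooth unless we say otherwise, and $\nu$ denotes a tubular neighborhood. Given a simple closed curve $\alpha\subset\Sigma$, identify a neighborhood of $\alpha$ in $(X,\Sigma)$ with $S^1\times(B^3,I)$, where $I$ is the vertical diameter. For a knot $J$, let $J_+\subset B^3$ be the arc obtained by tying $J$ into $I$. \emph{Rim surgery}~\cite{FSrim} replaces $S^1\times I$ by $S^1\times J_+$. The resulting surface $\Sigma_J$ is homologous to $\Sigma$, since $H_2(S^1\times B^3)=0$. The identification of the neighborhood can be changed by rotating $B^3$ about $I$ some number of times as one goes around $S^1$. The different choices give Kim's twisted rim surgeries~\cite{Kim}.

The exterior of $J_+$ in $B^3$ is the knot exterior $E(J)$. Put $P_J=S^1\times E(J)$, and write $P=S^1\times E(O)\cong T^2\times D^2$ in the case of the unknot $O$. The boundary of $P_J$ carries the circle $s=S^1\times\mathrm{pt}$, the meridian $\mu$, and the longitude $\lambda$. Identifying the neighborhoods of $J_+$ and $I$ so that longitudes correspond gives a diffeomorphism
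\begin{equation}\label{cut}
(X,\Sigma_J)\cong\big((X-\Int P)\cup P_J,\ \Sigma\big).
\end{equation}
It is the identity outside $S^1\times B^3$, and the gluing preserves $s$, $\mu$ and $\lambda$. The core of $P$ is the \emph{rim torus} $T$. It is parallel to the preimage of $\alpha$ in $\partial\nu\Sigma$, and its meridian is $\lambda$.

\subsection{Surgery along the boundary of a disc}\label{discsec}
A \emph{compressing disc} for $\Sigma$ is an embedded disc $D\subset X$ with $D\cap\Sigma=\partial D$ that is nowhere tangent to $\Sigma$. We put no condition on its framing. Given such a disc, take $\alpha=\partial D$, and choose the product neighborhood so that $D$ meets each ball $\{\theta\}\times B^3$ in a horizontal radius which turns once backwards as $\theta$ goes around $S^1$. We call the corresponding operation \emph{rim surgery along $D$}. It is the $1$-twist rim surgery relative to the pushoff of $\alpha$ into $D$.

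The part of $D$ outside $S^1\times B^3$ is the core of a $2$-handle $h\subset X-\Sigma$. This handle is attached to $P$, or equally to $P_J$, along the curve $s\mu^{-1}$. The reason for making the radius turn is the following observation.

\begin{lemma}\label{cyclic}
Let $C$ be a connected manifold with $H_1(C)\cong\Z$ whose fundamental group is normally generated by a loop $\mu$. Attaching a $2$-cell to $S^1\times C$ along $s\mu^{-1}$ gives a space whose fundamental group is infinite cyclic, generated by $\mu$.
\end{lemma}
\begin{proof}
The relation $s=\mu$ makes $\mu$ central, and a central normal generator is a generator. It has infinite order because there is a homomorphism to $\Z$ sending both $s$ and $\mu$ to $1$.
\end{proof}

\subsection{Dihedral knot groups}
The next lemma, a case of~\cite[Lemma 2.1]{KR}, is needed only for Theorem~\ref{dihedral}.

\begin{lemma}\label{dihgroup}
Suppose that $\pi_1(X-\Sigma)\cong\Z/2$ is generated by $\mu$, and let $K$ be the $(2,p)$ torus knot, with $p$ odd and positive. Along any curve $\alpha$, the product neighborhood can be chosen so that $\pi_1(X-\Sigma_K)$ is the dihedral group $D_{2p}$ of order $2p$.
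\end{lemma}
\begin{proof}
One rotation changes $s$ by $\mu$, so we may assume that $s$ is trivial in $\pi_1(X-\Sigma)$. The complement $X-\Sigma$ deformation retracts radially to its part outside $S^1\times\Int B^3$. This part meets $S^1\times(B^3-K_+)$ in $S^1\times(S^2-\partial I)$, whose fundamental group $\Z^2$ maps onto $\Z/2$ with kernel generated by $s$ and $\mu^2$. By van Kampen's theorem, $\pi_1(X-\Sigma_K)\cong\pi_1(E(K))/\nc{\mu^2}$. Now $\pi_1(E(K))$ is generated by two meridians $u,v$, with the one relation $uvu\cdots=vuv\cdots$, having $p$ letters on each side. When $u^2=v^2=1$, this relation says $(uv)^p=1$.
\end{proof}

\section{Symplectic tori with prescribed knot group}\label{sympsec}
A connected symplectic surface in a closed simply-connected $4$-manifold is nonzero in real homology, so its knot group $G$ satisfies the condition
\begin{equation}\tag{$K$}\label{K}
\begin{gathered}
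\text{$G$ is finitely presented, $H_1(G)$ is finite,}\\
\text{and $G=\nc{\gamma}$ for some $\gamma\in G$.}
\end{gathered}
\end{equation}
This is condition $(K_d)$ of~\cite{KR}, with $d$ the order of $H_1(G)$.

Let $V$ be the exterior of a regular fiber in the rational elliptic surface $E(1)$, with a fibration chosen to have both a cusp fiber and a nodal fiber. Then $V$ is simply-connected, with $\chi(V)=12$ and $\sigma(V)=-8$. We use three standard facts.
\begin{enumerate}
\item[(a)] Every orientation-preserving diffeomorphism of $\partial V=T^3$ extends over $V$ (\cite[Theorem 8.3.11]{GS}; see also~\cite{Mat}). In particular, since a vanishing cycle bounds an embedded disc in $V$, so does every linear circle in $\partial V$.
\item[(b)] If a neighborhood of a symplectic torus of square zero is replaced by $V$, the result has a symplectic form that agrees with the old one outside the neighborhood~\cite[Theorem 1.4]{Gompf}.
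\item[(c)] Let $L$ be a Lagrangian torus with meridian $\beta$, and let $c'$ be the Lagrangian pushoff of an essential simple closed curve on $L$. Regluing $\nu L$ so that its new meridian is $\beta c'$ gives a symplectic manifold in which the core torus is again Lagrangian. This is Luttinger surgery~\cite{Lut,ADK}.
\end{enumerate}

\begin{theorem}\label{symp}
If $G$ satisfies~\eqref{K}, then $G\cong\pi_1(M-S)$ for a symplectic torus $S$ of square zero in a closed simply-connected symplectic $4$-manifold $M$. Moreover, $\sigma(M)\neq0$, and $S$ has a compressing disc whose boundary does not separate $S$.
\end{theorem}
\begin{proof}
Choose a presentation $G=\langle x_1,\dots,x_g\mid r_1,\dots,r_m\rangle$ with $x_1=\gamma$. Let $Q$ be a closed surface of genus $g$ with standard generating curves $x_i,y_i$. If $w_1,\dots,w_k$ is a list of the $y_i$ and the $r_j$, then
\[
G=\pi_1(Q)/\nc{w_1,\dots,w_k}.
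\]
In $Y=S^1_t\times Q$, consider the following curves:
\begin{itemize}
\item $c=\{0\}\times x_1$;
\item $L_0=S^1_t\times\{q\}$, where $q\in y_1-x_1$;
\item for $1\le j\le k$, the graph $L_j$ of a loop $S^1_t\to Q$ freely homotopic to $w_j$.
\end{itemize}
Graphs are embedded, and since $Y$ is $3$-dimensional, a small perturbation of the loops makes all these curves disjoint. Give $S^1_a\times Y$ the symplectic form $da\wedge dt+\omega_Q$, where $\omega_Q$ is an area form. The form restricts to $da\wedge dt$ on each torus $S^1_a\times L_j$ and to zero on $L=S^1_a\times c$. All these tori have square zero. Replace a neighborhood of each $S^1_a\times L_j$, $0\le j\le k$, by a copy of $V$. By (b) we obtain a symplectic manifold $N$ in which $L$ is Lagrangian.

Since $V$ is simply-connected, each replacement has the effect on $\pi_1$ of killing the loops on the torus. Hence
\begin{align*}
\pi_1(N)&=\pi_1(Y)/\nc{t,tw_1,\dots,tw_k}=G,\\
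\pi_1(N-L)&=\pi_1(Y-c)/\nc{L_0,\dots,L_k}.
\end{align*}
The torus $S^1_t\times y_1\subset Y$ contains $L_0$ and meets $c$ transversely in one point. Thus the meridian $\beta$ of $c$ is, in $\pi_1(Y-c)$, the commutator of a conjugate of $L_0$ with another element. It follows that $\beta$ is trivial in $\pi_1(N-L)$, and so $\pi_1(N-L)\cong\pi_1(N)=G$.

Perform Luttinger surgery on $L$ along $c$. Call the result $M$, and its core torus $S$. Then $M-S\cong N-L$ has fundamental group $G$. The meridian $\mu=\beta c'$ of $S$ is conjugate to $\gamma$, so $M$ is simply-connected. By additivity, $\sigma(M)=-8(k+1)$.

Since $H_1(G)$ is finite, a nonzero multiple of $\mu$ bounds in $M-S$. Capping off with meridian discs gives a cycle that has nonzero intersection with $S$. So there is a closed $2$-form $\eta$ on $M$ with $\int_S\eta\ne0$, and after adding an exact form we may assume that $\eta|_S$ is an area form. Adding a small multiple of $\eta$ to the symplectic form makes the Lagrangian torus $S$ symplectic, as in~\cite[Lemma 1.6]{Gompf}.

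It remains to find the disc. Join $\partial\nu c$ to $\partial\nu L_0$ by an arc in the exterior of $c\cup L_0\cup\dots\cup L_k$. The product of this arc with $S^1_a$ is an annulus in the exterior of $S$. One end is a linear circle in the boundary of a copy of $V$, which we cap off with a disc from (a). The other end is the circle $a$ in $\partial\nu S$. As $a,c',\mu$ form a basis of $H_1(\partial\nu S)$, this circle is a pushoff of a nonseparating simple closed curve $\alpha\subset S$. Extending the disc radially through $\nu S$ to $\alpha$ completes the proof.
\end{proof}

\section{Topological isotopy}\label{topsec}
Two surfaces in $X$ are \emph{s-cobordant} if they are joined by a smooth concordance in $X\times[0,1]$ whose exterior is an s-cobordism rel boundary. We need the topological s-cobordism theorem only for the group $\Z$: a compact $5$-dimensional s-cobordism with infinite cyclic fundamental group, which is a product along the boundary, has a topological product structure extending that one~\cite[Theorem 7.1A]{FQ}.

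\begin{theorem}\label{top}
Let $\Sigma_J$ be obtained from $\Sigma$ by rim surgery along a compressing disc, using a smoothly slice knot $J$. Then $\Sigma_J$ is s-cobordant to $\Sigma$ and topologically ambiently isotopic to $\Sigma$. In particular, the two surfaces have isomorphic knot groups.
\end{theorem}
\begin{proof}
Let $A\subset B^3\times[0,1]$ be a concordance from $I$ to $J_+$ that is a product near $\partial B^3\times[0,1]$. Its exterior $C$ is a homology cobordism rel boundary from $E(O)$ to $E(J)$, and $\pi_1(C)$ is normally generated by $\mu$. The product structure along the boundary matches the longitudes, since they generate the kernels of the maps to $H_1(C)$. With $h$ the handle of Section~\ref{discsec}, put
\[
R=P\cup h,\qquad R_J=P_J\cup h,\qquad W=(S^1\times C)\cup(h\times[0,1]).
\]
Then $W$ is a cobordism rel boundary from $R$ to $R_J$. By Lemma~\ref{cyclic}, all three spaces have fundamental group $\Z$, generated by $\mu=s$.

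Choose $f\colon C\to\R/\Z$ of degree one on $\mu$. The part of the universal cover $\widetilde W$ lying over $S^1\times C$ is
\[
\{(\theta,x,r)\in\R/\Z\times C\times\R:\ \theta+f(x)\equiv r \bmod 1\}\cong C\times\R.
\]
The parts over $P$ and $P_J$ correspond to $E(O)\times\R$ and $E(J)\times\R$. The lifts of $h\times[0,1]$ are products and can be excised, so
\[
H_*(\widetilde W,\widetilde R)\cong H_*(C,E(O))=0,\qquad
H_*(\widetilde W,\widetilde R_J)\cong H_*(C,E(J))=0.
\]
Thus $W$ is an h-cobordism, and it is an s-cobordism because $\operatorname{Wh}(\Z)=0$.

Extend $S^1\times A$ by a product to a concordance from $\Sigma$ to $\Sigma_J$. Its exterior is the union of $W$ and a product cobordism, so it is an s-cobordism by the sum theorem for simple homotopy equivalences.

The s-cobordism theorem, applied to $W$ alone, gives a homeomorphism $R_J\to R$ that is the identity on the boundary. Extend it by the identity and use~\eqref{cut}. We get a homeomorphism of $X$ that takes $\Sigma_J$ to $\Sigma$ and is the identity outside $U=(S^1\times B^3)\cup h$. The attaching circle of $h$ crosses $\mathrm{pt}\times S^2$ transversely once, so $U$ is a $4$-ball. By the Alexander trick, the homeomorphism is isotopic to the identity.
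\end{proof}

Kim and Ruberman~\cite[Theorem 4.4 and Corollary 4.6]{KR} ask only for a null-homotopic pushoff of $\alpha$, but they need a good knot group to obtain a homeomorphism. We do not reprove that more general s-cobordism statement, since our examples come with discs. Juh\'asz, Miller and Zemke~\cite{JMZ} obtain topological isotopy for any knot and any knot group, by compressing the surface along a framed locally flat disc. A smooth disc of that kind would make the surgery smoothly trivial. The vanishing disc used above is smooth, and its framing is wrong for their argument, so it matters that Theorem~\ref{top} ignores framings. Conway and Powell~\cite{CP} treat rim surgery on surfaces whose whole knot group is $\Z$, using a classification theorem that we do not need.

\section{Smooth inequivalence}\label{smoothsec}
Let $S$ be a torus of square zero in a closed, oriented, simply-connected $4$-manifold $M$. Following Fintushel and Stern~\cite{FSrim,FSknots}, we study $S$ through the closed manifold
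\[
Z_S=(M-\Int\nu S)\cup V.
\]
By fact (a), the gluing map does not matter. So $Z_S$ is an invariant of $(M,S)$ under diffeomorphisms that preserve the orientation of $M$. It is simply-connected, because $\pi_1(M-S)$ is normally generated by the meridian, which dies in $V$. Adding Euler characteristics and signatures gives $b^+(Z_S)=b^+(M)+2>1$. Its Seiberg--Witten invariant is therefore an element $\SW(Z_S)$ of the Laurent polynomial ring $\Z[H_2(Z_S)]$, well defined up to sign. If $S$ is symplectic, then $Z_S$ is symplectic by (b), and $\SW(Z_S)\neq0$ by Taubes's theorem~\cite{Taubes}.

We use the knot surgery formula in its original form~\cite[Theorem 1.5]{FSknots}. Let $Z$ be closed and simply-connected with $b^+>1$. Let $T\subset Z$ be a regular fiber in a cusp neighborhood, with $[T]\ne0$ and $\pi_1(Z-T)=1$. Replace $\nu T$ by $S^1\times E(J)$, using any gluing that takes the longitude of $J$ to the meridian of $T$. Then $H_2$ is unchanged, and the Seiberg--Witten invariant is multiplied by the Alexander polynomial $\Delta_J(\tau)$, where $\tau=\exp(2[T])$.

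\begin{lemma}\label{formula}
For any rim surgery along a nonseparating curve $\alpha\subset S$, the rim torus $T$ is nonzero in $H_2(Z_S)$, and
\[
\SW(Z_{S_J})=\pm\,\SW(Z_S)\,\Delta_J(\tau),\qquad \tau=\exp(2[T]).
\]
\end{lemma}
\begin{proof}
By~\eqref{cut}, $Z_{S_J}$ is obtained from $Z_S$ by knot surgery on $T$, so we only have to check the hypotheses of the formula. Push $T$ into $\partial\nu S$, where it is the linear torus $\alpha\times\mu$. Choose the gluing of $V$ so that $T$ is a fiber of $V$. Then $T$ is isotopic to a regular fiber in a cusp neighborhood. The two sides of $Z_S-T$ have fundamental groups $\pi_1(M-S)$ and $1$. They meet in the connected set $\partial V-T$, which contains a meridian of $S$. Hence $\pi_1(Z_S-T)=1$. In particular the meridian of $T$ bounds in the complement, so $T$ has a homological dual and $[T]\neq0$.
\end{proof}

Let $J_n$ be the connected sum of $n$ copies of the square knot, with $J_0=O$. It is slice, and $\Delta_{J_n}(\tau)=(\tau-1+\tau^{-1})^{2n}$. As in~\cite{JMZ}, we tell surfaces apart by counting irreducible factors.

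\begin{corollary}\label{distinct}
Suppose that $\SW(Z_S)\ne0$ and that $\alpha$ is nonseparating. For $m\neq n$, no orientation-preserving diffeomorphism of $M$ takes $S_{J_m}$ to $S_{J_n}$.
\end{corollary}
\begin{proof}
The ring $\Z[H_2(Z_S)]$ has unique factorization, so the number of irreducible factors of a nonzero Seiberg--Witten invariant, counted with multiplicity, is a diffeomorphism invariant. Since $[T]\ne0$, the element $\tau-1+\tau^{-1}$ has three distinct terms and is not a unit. By Lemma~\ref{formula}, the number of factors of $\SW(Z_{S_{J_n}})$ is strictly increasing in $n$.
\end{proof}

We can now assemble the two families of examples. The first is that of~\cite[Theorem 5.1]{KR}.

\begin{theorem}\label{dihedral}
For every odd $p>0$, the class $(2,2)$ in $S^2\times S^2$ contains infinitely many tori with knot group $D_{2p}$ that are s-cobordant and topologically isotopic, but pairwise smoothly inequivalent.
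\end{theorem}
\begin{proof}
In $X=\CP^1\times\CP^1$, take two smooth curves of bidegree $(1,1)$ meeting transversely in two points. Smooth their union to a curve $\Sigma$ of bidegree $(2,2)$, a torus of square $8$. In suitable coordinates near one of the two points, $\Sigma=\{zw=\epsilon\}$ with $\epsilon>0$. Then $D=\{w=\bar z,\ |z|^2\le\epsilon\}$ is a compressing disc. Its boundary is nonseparating because of the neck at the other point.

The complement of a smooth curve of positive square in a simply-connected smooth projective surface has abelian fundamental group~\cite[Proposition 3.27]{Nori}. As $[\Sigma]$ has divisibility $2$, we get $\pi_1(X-\Sigma)\cong\Z/2$. Apply Lemma~\ref{dihgroup} to a parallel copy of $\partial D$, working in a neighborhood that misses $D$. This produces a torus $\Sigma'$ with knot group $D_{2p}$ for which $D$ is still a compressing disc. By Theorem~\ref{top}, the tori $\Sigma'_{J_n}$ given by rim surgery along $D$ are s-cobordant and topologically isotopic to $\Sigma'$.

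Blow up eight points of $\Sigma$ away from the surgeries, and let $S$ and $S'$ be the proper transforms of $\Sigma$ and $\Sigma'$. The torus $S$ is symplectic of square zero, so $\SW(Z_S)\neq0$. Hence $\SW(Z_{S'})\ne0$ by Lemma~\ref{formula}. A diffeomorphism of $X$ taking $\Sigma'_{J_m}$ to $\Sigma'_{J_n}$ preserves orientation, since both tori have square $8$. Blowing up is pairwise connected sum with $(\overline{\CP}{}^2,\CP^1)$, and complex conjugation shows that it does not depend on the orientation of the surface. So we obtain an orientation-preserving diffeomorphism taking $S'_{J_m}$ to $S'_{J_n}$, and Corollary~\ref{distinct} gives $m=n$.
\end{proof}

The second family gives the main theorem. It contains~\cite[Theorems 3.1 and 5.2]{KR}, with the goodness hypothesis removed.

\begin{theorem}\label{main}
For every group $G$ satisfying~\eqref{K}, there are a closed simply-connected symplectic $4$-manifold $M$ and smoothly embedded tori $S_0,S_1,S_2,\ldots$ in $M$ such that:
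\begin{enumerate}
\item $S_0$ is symplectic, and every $S_n$ is homologous to $S_0$ and has $\pi_1(M-S_n)\cong G$;
\item every $S_n$ is s-cobordant and topologically ambiently isotopic to $S_0$;
\item for $m\ne n$, no diffeomorphism of $M$ takes $S_m$ to $S_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $M$, $S$ and the compressing disc from Theorem~\ref{symp}, and let $S_n=S_{J_n}$ be the result of rim surgery along that disc. Then $S_0=S$, and Theorem~\ref{top} gives (1) and (2). Every diffeomorphism of $M$ preserves orientation because $\sigma(M)\neq0$, and $\SW(Z_S)\ne0$ because $S$ is symplectic. So (3) follows from Corollary~\ref{distinct}.
\end{proof}

\end{document}
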